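\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}\newtheorem{remark}{Remark}
\def\RR{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\T{\top}\def\1{\mathbf 1}\def\wh{\widehat}\def\wt{\widetilde}\def\eps{\varepsilon}
\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cK{\mathcal K}\def\cE{\mathcal E}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Estimation of topic models without anchor words:\\ a polynomial-time algorithm and a computational lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} In a topic model the expected word frequencies factorize as $AT$, where the $K$ columns of $A$ are distributions on $p$ words. The standard polynomial-time estimators of $A$ require an anchor word for every topic. Identifiability requires much less: it is enough that the rows of $A$ be sufficiently scattered. In terms of the purity $\gamma$ of these rows, anchor words mean $\gamma=1$, and sufficient scattering means $\gamma>(K-1)^{-1/2}$. We answer the question of whether the weaker condition permits efficient estimation.

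We give a randomized algorithm that recovers $A$ in time polynomial in all dimensions as soon as $\gamma\ge(1+1/\log K)(K-1)^{-1/2}$, for every $T$ of full rank. It tolerates sampling noise. For a well-conditioned model, $n$ documents of length $N$ give the error $\sqrt{p\log (n)/(nN)}$, as they do with anchor words. We also prove that the factor $1+o(1)$ cannot be dropped. Under sufficient scattering alone, even of both $A$ and $T$, no polynomial-time algorithm approximates a single topic to a small constant accuracy, unless $\mathrm{NP}=\mathrm{RP}$. On the hard instances polynomially many documents are statistically sufficient.

\section{Introduction}

A corpus consists of $n$ independent documents. Document $i$ has $N$ words, drawn independently from a distribution $\Pi_i$ on a dictionary of size $p$. The topic model states that
\begin{equation}\label{model}
\Pi=(\Pi_1,\dots,\Pi_n)=AT,
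\end{equation}
where the columns of the $p\times K$ word-topic matrix $A$ and the columns $T_i$ of the $K\times n$ matrix $T$ are probability vectors. We treat $T$ as deterministic.

\citet{BBSW} analyze likelihood estimators of the topic distributions $T_i$, and the resulting Wasserstein distances between documents. Their results accept any accurate estimator of $A$. To obtain one they assume that each topic has an \emph{anchor word}, a word used by no other topic. This assumption underlies the estimators of \citet{AGM}, \citet{BBW} and \citet{KW}, and later work built on them, such as \citet{BBN}. It does two jobs: it identifies $A$, and it makes the factorization computable, although nonnegative factorization is intractable in general \citep{AGKM}.

The first job can be done by a far weaker condition. Say that $A$ has \emph{purity} at least $\gamma$ if the cone generated by its rows contains
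\begin{equation}\label{purity}
\{x\in\RR_+^K:\ \|x\|_2\le\gamma\|x\|_1\}.
\end{equation}
Anchor words are the case $\gamma=1$. The \emph{sufficiently scattered condition} \citep{HSS} is equivalent to $\gamma>(K-1)^{-1/2}$, and it identifies $A$ \citep{HFS}. The scale (\ref{purity}) is due to \citet{Lin15}. Stability and finite sample results under conditions of this type appear in \citet{Chen} and \citet{BGS}. They concern global optimizers of nonconvex criteria. Whether the factorization can be found in polynomial time under sufficient scattering is a standing question; see the discussions in \citet{FHSM} and \citet[Chapter 4]{Gillis}. We treat two problems.
\begin{enumerate}
\item How far below $\gamma=1$ can $A$ be estimated in time polynomial in $p$, $n$ and $K$?
\item Does sufficient scattering by itself make this possible?
\end{enumerate}

\subsection{A polynomial-time estimator without anchor words}

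Corollary \ref{cor_exact} recovers $A$ from $\Pi$ in polynomial time whenever
\begin{equation}\label{threshold}
\gamma\ \ge\ \Big(1+\frac1{\log K}\Big)\frac1{\sqrt{K-1}}.
\end{equation}
This is within a factor $1+o(1)$ of the sufficiently scattered condition. Theorem \ref{thm_stat} is the finite sample version, valid for documents of any length $N\ge5$.

We know of no earlier polynomial-time guarantee for exact recovery under a purity condition with $\gamma<1$. The alternating linear programs of \citet{HFS} and the dual method of \citet{ABG} have no guarantee of global convergence. The ellipsoid program of \citet{Lin18} is convex, but it first enumerates the facets of a polytope, which takes time $p^{\Theta(K)}$ in the worst case. Efficient methods without anchor words use other structure, such as a Dirichlet law for $T_i$ \citep{Anand}, dominant topics and catchwords \citep{BBK}, or identifiable faces of the data polytope \citep{GZ}.

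The column span of $A$ can be read from $\Pi$. The probability vectors in this span form a polytope, and the topics are $K$ of its possibly exponentially many vertices. We find them as follows.
\begin{itemize}
\item In the coordinates given by $A$, the topics are the unit vectors, and the rest of the polytope is close to their convex hull. A standard Gaussian linear objective is then maximized at a topic with inverse polynomial probability.
\item These coordinates are unknown. We draw the objectives from the Gaussian law defined by the smallest ellipsoid around the points found so far.
\item If some topic lies far outside this ellipsoid, a draw has a fair chance of enlarging it substantially. This can happen only $O(K\log K)$ times.
\item Otherwise, a trace inequality shows that the objective has large conditional variance at some \emph{missing} topic, and a draw has a fair chance of finding a new topic. The algorithm does not need to recognize topics until the end.
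\end{itemize}
The polytope is the feasible set of \citet{HFS}. Enclosing ellipsoids were used to select anchors by \citet{Miz} and \citet{GV}. Random directions were used to select anchors by \citet{Ding}, and to approximate radii of convex bodies by \citet{Brieden}. The new ingredient is the dichotomy in the last two steps.

\subsection{A computational lower bound}

Theorem \ref{thm_hard} answers the second question negatively. It was known that \emph{checking} sufficient scattering is hard \citep{HSS}, because maximizing a norm over a polytope is hard \citep{FO}. That does not settle the search problem in which the condition is promised to hold. We combine norm maximization over the cube with the Hadamard code, which turns the unique solution of a Boolean formula into all the vertices of a regular simplex.

Section \ref{sec_est} presents the algorithm and its guarantees. Section \ref{sec_hard} gives the lower bounds. The proofs are in the Appendix.

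\subsubsection*{Notation}
Throughout, $K\ge3$. We write $e_k$ for the canonical unit vectors, $\1$ for the vector of ones, $\Delta_K$ for the probability simplex and $A_{j\cdot}$ for row $j$ of $A$. The norm $\|\cdot\|$ is the Euclidean or operator norm, $\|A\|_{1,\infty}$ is the largest $\ell_1$-norm of a column, and $\sigma_k$ is the $k$th largest singular value. For positive definite $M$, $\|y\|_M^2=y^\T My$. Inequalities between vectors are entrywise. The letters $c,C,C_0,\dots$ denote positive absolute constants.

\section{Estimation of the word-topic matrix}\label{sec_est}

\subsection{The scattering condition}\label{sec_cond}

It is convenient to write $\gamma^2=(1+1/s)/K$. The set (\ref{purity}) is then the set $\cC_s$ of nonnegative vectors whose entries have squared coefficient of variation at most $1/s$.

\begin{ass}\label{ass}
The matrix $A$ is $s$-scattered for a known $s\in(0,K-1)$. That is, the cone generated by its rows contains $\cC_s$.
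\end{ass}

Anchor words correspond to $s=1/(K-1)$, and (\ref{threshold}) implies $s\le\frac12\log K$. Define
\[
P(A)=\{y\in\RR^K:Ay\ge0,\ \1^\T y=1\},\qquad \cB_s=\{y\in\RR^K:\1^\T y=1,\ \|y-\1/K\|^2\le s/K\},
\]
\[
\cK_s=\conv(\Delta_K\cup\cB_s),\qquad \alpha=1-\sqrt{(1+s)/K}.
\]
Points of $\cB_s$ have norm at most $1-\alpha$, and points of $\cK_s$ have norm at most $1$.

\begin{lemma}\label{lem_dual}
$A$ is $s$-scattered if and only if $P(A)\subseteq\cK_s$.
\end{lemma}

The usual form of the sufficiently scattered condition says that $P(A)$ lies in the unit ball and meets the sphere only at $e_1,\dots,e_K$. Since $P(A)$ has finitely many vertices, this holds exactly when $A$ is $s$-scattered for some $s<K-1$. In particular $P(A)$ is then bounded, so $A$ has rank $K$.

The next result relates $s$ to the number of topics that share a word.

\begin{prop}\label{prop_random}
Let $2\le q\le K$. Let each row of $\wt A$ be the sum of $q$ independent uniformly chosen vectors $e_k$, independently across rows, and let $A$ be $\wt A$ with its columns normalized to sum to one. If $p\ge CK^2e^{2q/s}\log K$, then $A$ is $s$-scattered with probability at least $1-2/K$.
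\end{prop}

Thus a dictionary of order $K^2\log K$ gives $s=q$. A dictionary of order $K^4\log K$ gives $s\le\log K$ for all $q\le\log^2K$. For large $q$ such matrices have no word that resembles an anchor.

\subsection{Recovery of $A$ when $\Pi$ is known}\label{sec_known}

A \emph{design} for a finite spanning set $Y\subset\RR^K$ is a matrix
\begin{equation}\label{design}
S=\sum_{u\in Y}w_uuu^\T,\quad w_u\ge0,\quad\sum_{u\in Y}w_u=K,\qquad\text{such that}\qquad\max_{u\in Y}u^\T S^{-1}u\le1+\eta.
\end{equation}
One can be computed with a number of arithmetic operations polynomial in $|Y|$, $K$ and $1/\eta$ \citep{Kha}. For a failure probability $\beta\in(0,1)$, a small constant $c$ and a large constant $C_0$, set
\[
\eta=c\alpha^4/K,\qquad R=\lceil K\log K\rceil+K+1,\qquad J=\big\lceil K^2e^{C_0(1+s)/\alpha^2}\log(R/\beta)\big\rceil.
\]

\noindent{\bf Algorithm 1.} The input is a compact convex set $Q\subset\RR^K$ over which linear functions can be maximized.
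\begin{enumerate}
\item For $k=1,\dots,K$, take any $f\ne0$ orthogonal to $u_1,\dots,u_{k-1}$, and let $u_k$ maximize $|f^\T u|$ over $Q$. Put $Y=\{u_1,\dots,u_K\}$.
\item Repeat $R$ times. Compute a design $S$ for $Y$. Draw $J$ independent vectors $g\sim N(0,S^{-1})$, and for each add to $Y$ a maximizer of $g^\T u$ over $Q$.
\item Compute a design $S$ for $Y$ and put $M=S^{-1}$. Repeat $K$ times: select $u\in Y$ with the largest $\|u\|_M$, output a maximizer of $v\mapsto u^\T Mv$ over $Q$, and delete from $Y$ every $u'$ with $u^\T Mu'\ge1/2$.
\end{enumerate}
Step 1 is a standard initialization; see \citet{KY}. We count arithmetic operations, square roots and Gaussian draws at unit cost. The following theorem is our main result.

\begin{thm}\label{thm_main}
Let $0<s<K-1$ and $0\le\eps\le c(\alpha/K)^5$. Suppose that, for an unknown invertible matrix $G$, the set $GQ$ contains $e_1,\dots,e_K$ and each of its points is within distance $\eps$ of $\cK_s$. With probability at least $1-\beta$, the outputs $\wh u_1,\dots,\wh u_K$ of Algorithm 1 satisfy, after relabeling,
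\[
\max_k\|G\wh u_k-e_k\|\le6\eps/\alpha.
\]
The algorithm performs at most
\begin{equation}\label{count}
K^4\exp\{C(1+s)/\alpha^2\}\log(2/\beta)
\end{equation}
linear maximizations, and a number of further operations polynomial in (\ref{count}).
\end{thm}

Suppose that $T$ has rank $K$, and let $B$ consist of $K$ linearly independent columns of $\Pi$. Then $B=AG$ for an invertible $G$. The polytope $Q=\{u:Bu\ge0,\ \1^\T Bu=1\}$ satisfies $GQ=P(A)$, so Theorem \ref{thm_main} applies with $\eps=0$.

\begin{cor}\label{cor_exact}
Under Assumption \ref{ass}, for every $T$ of rank $K$, the vectors $B\wh u_1,\dots,B\wh u_K$ are exactly the columns of $A$, with probability at least $1-\beta$. They are obtained from at most (\ref{count}) linear programs with $K$ variables and $p+1$ constraints. Under (\ref{threshold}), the running time is polynomial in $p$, $n$, $K$ and $\log(1/\beta)$.
\end{cor}

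The last claim holds because $s\le\frac12\log K$ gives $\alpha\ge1/4$. More generally, the time is $e^{O(s)}$ times a polynomial for all $s\le K/2$.

\begin{remark}[Scattered documents]
Suppose instead that $A$ has rank $K$ and that the \emph{columns of $T$} have purity $\gamma$, as may happen when documents cover few topics. Let $\varpi$ be the ratio of the largest to the smallest row sum of $T$. Normalizing the columns of $T^\T$ gives a matrix of purity at least $\gamma/\varpi$ with the same column span as $\Pi^\T$. If $\gamma/\varpi$ satisfies (\ref{threshold}), the same procedure recovers this matrix in polynomial time. The identity $\1^\T T=\1^\T$ then determines $T$, and hence $A$.
\end{remark}

\subsection{Estimation of $A$ when $\Pi$ is unknown}\label{sec_unknown}

Let $\mu=\Pi\1/n$ be the expected word frequencies of the corpus, and $\mu_{\min}$ the smallest of them. Put
\[
\kappa=\min_{y\ne0}\frac{\|Ay\|_1}{\|y\|_1},\qquad\lambda=\sigma_K(TT^\T/n).
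\]
We assume that $K$ and a bound $\Gamma\ge1/(\kappa\lambda\alpha)$ are known. Write $w_{it}$ for word $t$ of document $i$. The first four words of each document are used to attach a score $V_i\in\RR^K$ to it, and the others to estimate the span of $A$.
\begin{enumerate}
\item Let $\wh\mu$ be the empirical distribution of the words $w_{i1}$, and $D=\diag(\wh\mu)$.
\item Let $W$ hold the $K$ leading left singular vectors of $\wh\Theta=n^{-1}\sum_iD^{-1/2}e_{w_{i2}}e_{w_{i3}}^\T D^{-1/2}$. Obtain $F$ from $D^{-1/2}W$ by setting to zero the rows of norm larger than $8\Gamma^2$.
\item Put $V_i=F^\T e_{w_{i4}}$. Let $X_i$ be the frequency vector of $w_{i5},\dots,w_{iN}$, and $B=n^{-1}\sum_iX_iV_i^\T$.
\item Put $\tau_j=C_1\Gamma^4\sqrt{\wh\mu_j\log(n)/(nN)}$. Run Algorithm 1 with $\beta=1/(2n)$ on
\[
Q=\{u:\ Bu\ge-\tau,\ \1^\T Bu=1\}.
\]
Column $k$ of $\wh A$ is the positive part of $B\wh u_k$, normalized to sum to one.
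\end{enumerate}

\begin{thm}\label{thm_stat}
Suppose that Assumption \ref{ass} holds, $N\ge5$ and $n\mu_{\min}\ge C\Gamma^{20}\log n$ for a sufficiently large $C$. With probability at least $1-1/n$, after relabeling the topics,
\begin{equation}\label{rate}
\|\wh A-A\|_{1,\infty}\ \vee\ \max_j\frac{\|\wh A_{j\cdot}-A_{j\cdot}\|_\infty}{\|A_{j\cdot}\|_1}\ \le\ C_2\Gamma^6\sqrt{\frac{\log n}{nN\mu_{\min}}}.
\end{equation}
Under (\ref{threshold}), $\wh A$ is computed in time polynomial in $p$, $n$, $N$ and $K$.
\end{thm}

If $\Gamma$ is bounded and $\mu_{\min}$ is of order $1/p$, the rate is $\sqrt{p\log(n)/(nN)}$. Up to the logarithm, this is the minimax order for a fixed number of topics with anchor words \citep{KW,BBW}. We make no claim of optimality for the powers of $\Gamma$.

\begin{cor}\label{cor_T}
Let $\wh T_i$ minimize $\|F^\T(X_i-\wh Ay)\|$ over $y\in\Delta_K$. Under the conditions of Theorem \ref{thm_stat}, with probability at least $1-2/n$,
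\[
\max_i\|\wh T_i-T_i\|_1\le C\Gamma^3\sqrt{\log(n)/N}.
\]
\end{cor}

\begin{remark}[Likelihood estimation and document distances]
Theorems 8--10 and Proposition 12 of \citet{BBSW} treat the plug-in likelihood estimator of $T_i$, its sparsity, and the Wasserstein distances between documents. They involve $\wh A$ only through its row-wise error and its error in $\|\cdot\|_{1,\infty}$. The bound (\ref{rate}) supplies both, without anchor words.
\end{remark}

\section{Computational lower bounds}\label{sec_hard}

The randomized exponential time hypothesis states that, for some $\delta>0$, no randomized algorithm solves 3-SAT on $\nu$ variables in time $O(2^{\delta\nu})$.

\begin{thm}\label{thm_hard}
There are constants $c_0,C$ for which the following holds. Consider rational inputs $\Pi=AT$ of bit size at most $K^C$ such that
\begin{enumerate}
\item[(a)] $A$ is $(K-7/5)$-scattered;
\item[(b)] $n=p$ and the columns of $T$ are the normalized rows of $A$, so they generate the same cone;
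\item[(c)] $\kappa$, $\lambda$ and $\mu_{\min}$ are at least $K^{-C}$.
\end{enumerate}
Suppose that on every such input a randomized algorithm returns, with probability at least $1/2$, a vector within $\ell_1$-distance $c_0$ of some column of $A$. If it runs in polynomial time, then $\mathrm{NP}=\mathrm{RP}$. If it runs in time $2^{o(K)}$, then the randomized exponential time hypothesis fails.
\end{thm}

By (b), the theorem also covers the version of the problem in which the data points are scattered in the simplex, which is the setting of minimum-volume factorization \citep{Lin15,Chen}.

Documents can be simulated from $\Pi$, so the lower bound applies to estimators as well. On these instances $\alpha\ge1/(5K)$, and $\Gamma$ is polynomial in $K$. If the columns of $T$ are repeated polynomially many times, Theorem \ref{thm_stat} estimates $A$ to accuracy $c_0$ from documents of length five. The obstacle is therefore purely computational.

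\begin{remark}[The exponent in Theorem \ref{thm_main}]
Exponential dependence on $s$ is necessary for algorithms that access $Q$ only by linear maximization. Take $Q=O\cK_s$, with $O$ a uniformly random orthogonal map fixing $\1$. A cap $\{x_1\ge t\}$ of the unit sphere of $\RR^{K-1}$ has measure at most $e^{-(K-1)t^2/2}$. With $t^2=s/(K-1)$, a fixed nonconstant objective therefore has the same maximizer on $Q$ as on $\cB_s$, except with probability $Ke^{-s/2}$. After $e^{s/2}/(4K)$ adaptive queries, with probability at least $3/4$, all answers are those for $\cB_s$, which do not depend on $O$.

For explicitly given matrices, we do not know the complexity when $\log K\ll s<K-7/5$. On the purity scale this window has relative width $O(1/\log K)$.
\end{remark}

\appendix

\section{Proofs for Section \ref{sec_cond}: The scattering condition}

\subsection{Proof of Lemma \ref{lem_dual}}
Let $\bar x=\1^\T x/K$. The minimum of $x^\T y$ over $\cB_s$ is $\bar x-\sqrt{s/K}\,\|x-\bar x\1\|$. Hence $\cC_s$ is the set of $x$ with $x^\T y\ge0$ on $\cK_s$.

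If $Ay\ge0$, then $\1^\T y=\1^\T Ay\ge0$, so $y+\theta\1$ is a positive multiple of a point of $P(A)$ for every $\theta>0$. By Farkas' lemma, the cone generated by the rows of $A$ is therefore the set of $x$ with $x^\T y\ge0$ on $P(A)$. Both $P(A)$ and $\cK_s$ are closed convex subsets of $\{\1^\T y=1\}$, on which every affine function is the restriction of a linear one. The separation theorem gives the claim.\qed

\subsection{Proof of Proposition \ref{prop_random}}
We use two known results. First, if $Z$ is a sum of independent nonnegative variables, each of mean at most one, then $\PP(Z<\EE Z+1)\ge1/13$ \citep{Feige}. Second, for $\delta\le1/K$, an i.i.d.\ sample of size at least $CK\delta^{-1}\log(1/\delta)$ in $\RR^K$ meets every open halfspace of probability at least $\delta$, except with probability $1/K$ \citep{BEHW}. Take $\delta=ce^{-q/s}/K$, and suppose that the rows of $\wt A$ have this property.

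Let $H$ be the diagonal matrix of column sums of $\wt A$. By Chernoff's bound, its diagonal entries all lie within a factor $1\pm1/(2q)$ of $pq/K$, except with probability $1/K$. Suppose this too.

Assume that some $x\in\cC_s$ lies outside the cone of the rows of $A=\wt AH^{-1}$. Then the probability vector $\pi=Hx/\|Hx\|_1$ lies outside the cone of the rows of $\wt A$, and $(K\|\pi\|^2)^{q}\le Ce^{q/s}$. There is a $y$ with $\wt Ay\ge0$ and $\pi^\T y<0$. Scale it so that $\min_ky_k=-1$.

Draw $k_2,\dots,k_q$ independently from $\pi$. The variables $1+y_{k_t}$ are nonnegative with mean less than one, so $\sum_{t\ge2}y_{k_t}<1$ with probability at least $1/13$. By Cauchy--Schwarz, under uniform draws this event has probability at least $13^{-2}(K\|\pi\|^2)^{-(q-1)}$. Independently, a uniform $k_1$ has $y_{k_1}=-1$ with probability at least $1/K$. Thus a random row falls in $\{a:a^\T y<0\}$ with probability at least $\delta$. Some row of $\wt A$ then lies in this halfspace, a contradiction.\qed

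\section{Proof of Theorem \ref{thm_main}: Analysis of Algorithm 1}

The specification of each step is invariant under a linear change of coordinates: points are multiplied by $G$, objectives by $G^{-\T}$, and $S$ becomes $GSG^\T$. We may therefore assume that $G$ is the identity.

\subsection{Two geometric facts}

\begin{lemma}\label{lem_geo}
(a) Let $d>0$. Suppose that $g^\T z\le g_k-d$ for every $z\in\cB_s\cup\{e_l:l\ne k\}$. Then every maximizer $y$ of $g^\T y$ over $Q$ satisfies $\|y-e_k\|\le\eps(1+2\|g\|/d)$.

(b) Every $z\in\cK_s$ is within distance $4(1-\|z\|)/\alpha$ of some $e_k$.
\end{lemma}

\begin{proof}
(a) Write $y=(1-\theta)e_k+\theta z+\zeta$, where $\|\zeta\|\le\eps$, $\theta\in[0,1]$ and $z\in\conv(\cB_s\cup\{e_l:l\ne k\})$. Since $e_k\in Q$, we have $0\le g^\T(y-e_k)\le-\theta d+\eps\|g\|$. Now use $\|y-e_k\|\le2\theta+\eps$.

(b) Write $z$ as a convex combination $\sum_{l\ge1}\theta_le_l+\theta_0b$ with $b\in\cB_s$, and let $\theta_k=\max_{l\ge1}\theta_l$. Then
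\[
\|z\|\le\sqrt{\theta_k(1-\theta_0)}+(1-\alpha)\theta_0\le\tfrac12(\theta_k+1-\theta_0)+(1-\alpha)\theta_0.
\]
Hence $1-\|z\|\ge\frac12(1-\theta_0-\theta_k)+\alpha\theta_0\ge\frac\alpha2(1-\theta_k)$. Finally, $\|z-e_k\|\le2(1-\theta_k)$.
\end{proof}

\subsection{Progress in one round}

Put $\delta=C_3\eps K^3/\alpha$, where $C_3$ is fixed in the next proof and does not depend on $c$. Call the index $k$ \emph{found} if $Y$ contains a point within distance $\delta$ of $e_k$. Our choices of $\eps$ and $\eta$ give
\begin{equation}\label{small}
K(\eps+\eta+\sqrt K\delta)\le(2+C_3)c\,\alpha^4,
\end{equation}
and we take $c$ as small as needed. Points of $Q$ have norm at most $1+\eps$, so every design satisfies
\begin{equation}\label{trace}
\tr S\le K(1+\eps)^2.
\end{equation}

\begin{lemma}\label{lem_round}
Let $S$ be a design for $Y\subset Q$, put $M=S^{-1}$, and suppose that some index is not found. Let $y$ maximize $g^\T y$ over $Q$, where $g\sim N(0,M)$. With probability at least $K^{-2}e^{-C_0(1+s)/\alpha^2}$, either $\|y\|_M\ge3$, or $\|y-e_l\|\le\delta$ for an index $l$ that was not found.
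\end{lemma}

\begin{proof}
Set
\[
m=\max_l\sqrt{M_{ll}},\qquad\rho=\sqrt{2\log(16K)},\qquad t=1.2\rho+150\sqrt{1+s}/\alpha,\qquad d=K^{-5/2}/16.
\]
For an index $k$ to be chosen, let $\cE$ be the set of $h\in\RR^K$ such that
\begin{enumerate}
\item[(i)] $\|h\|\le4m\sqrt K$;
\item[(ii)] $|h_l|\le\rho\sqrt{M_{ll}}$ for all $l$;
\item[(iii)] $|h_k|\le4m$;
\item[(iv)] in each of the vectors $h+te_k$ and $h-te_k$, any two entries differ by at least $d$.
\end{enumerate}
Under $N(0,M)$ each condition fails with probability at most $1/16$. For (i) and (iii) this is Markov's inequality, and for (ii) it is the Gaussian tail bound. For (iv), each $h_l-h_{l'}$ has variance at least $2/\|S\|\ge1/K$ by (\ref{trace}). Each of the at most $K^2$ near ties therefore has probability at most $d\sqrt K$.

The set $\cE$ is symmetric about the origin. Hence, for every $a\in\RR^K$,
\[
\PP(g\in a+\cE)=e^{-a^\T Sa/2}\,\EE\big[1_\cE(g)\cosh(a^\T Sg)\big]\ge\tfrac34e^{-a^\T Sa/2}.
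\]
We have $t^2\le1.8\rho^2+5\cdot150^2(1+s)/\alpha^2$. It therefore suffices to find $k$ and $a$ with $a^\T Sa\le1.1t^2$ such that the conclusion holds whenever $g=a+h$ with $h\in\cE$. By (i),
\begin{equation}\label{ball}
|h^\T b|\le4m\sqrt{1+s}\qquad\text{for all }h\in\cE,\ b\in\cB_s.
\end{equation}

\emph{Case 1: $m\ge18$.} Choose $k$ with $M_{kk}=m^2$, and $a=tMe_k/m$. Then $a^\T Sa=t^2$ and $a_k=tm$. By (i), (ii) and (\ref{ball}), we have $|h^\T y|\le m(\rho+5\sqrt{1+s})$ on $Q$. Comparing the maximizer $y$ with $e_k$ and using (iii),
\[
t\|y\|_M\ \ge\ a^\T y\ \ge\ a_k+h_k-h^\T y\ \ge\ m\big(t-\rho-9\sqrt{1+s}\big)\ \ge\ mt/6.
\]
Thus $\|y\|_M\ge3$.

\emph{Case 2: $m<18$.} Let $l$ be found, with $u\in Y$ and $\|u-e_l\|\le\delta$. Cauchy--Schwarz and (\ref{design}) give
\[
(1-\delta)^2\le u_l^2\le S_{ll}\|u\|_M^2\le(1+\eta)S_{ll}.
\]
Let $U$ be the set of indices not found. Subtracting these lower bounds from (\ref{trace}),
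\[
\sum_{k\in U}S_{kk}\le|U|+K(3\eps+2\delta+\eta)\le|U|+0.1.
\]
Choose $k\in U$ with $S_{kk}\le1.1$, and $a=te_k$. Then $a^\T Sa\le1.1t^2$.

For $g=a+h$, condition (iii) gives $g_k\ge t-72$. A found index $l$ has
\[
\sqrt{M_{ll}}\le\|u\|_M+\|u-e_l\|_M\le\sqrt{1+\eta}+\delta m\sqrt K\le1.1,
\]
so $g_l\le1.1\rho\le t-150$. For $b\in\cB_s$, (\ref{ball}) gives
\[
g^\T b\le(1-\alpha)t+72\sqrt{1+s}\le t-78.
\]
The largest entry of $g$ therefore has an index $l\in U$. By (iv), it exceeds the other entries, and the maximum over $\cB_s$, by at least $d$. Also $\|g\|\le t+72\sqrt K\le C\sqrt K/\alpha$. Lemma \ref{lem_geo}(a) gives $\|y-e_l\|\le C_3\eps K^3/\alpha=\delta$.
\end{proof}

\subsection{Step 2 finds every topic}

Let $\Phi(Y)$ be the maximum of $\log\det\sum_{u\in Y}w_uuu^\T$ over nonnegative weights with sum $K$. It is nondecreasing in $Y$. By the trace bound (\ref{trace}), which holds for all such weights, $\Phi(Y)\le2K\log(1+\eps)<1$.

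In Step 1 we have $|f^\T u_k|\ge\|f\|_\infty\ge\|f\|/\sqrt K$. So $u_k$ is at distance at least $K^{-1/2}$ from the span of its predecessors, and the initial $\Phi(Y)$ is at least $-K\log K$.

If $S$ is a design and $S_*$ attains $\Phi(Y)$, then $\tr(S^{-1}S_*)\le K(1+\eta)$. The inequality of arithmetic and geometric means gives $\log\det S\ge\Phi(Y)-K\eta$. If $\|y\|_M\ge3$, then
\[
\det\big((1-1/K)S+yy^\T\big)\ge9(1-1/K)^{K-1}\det S\ge(9/e)\det S.
\]
Adding such a $y$ increases $\Phi$ by at least $\log(9/e)-K\eta\ge1$.

Apply Lemma \ref{lem_round} conditionally on the earlier rounds. By the choice of $J$, with probability at least $1-\beta$, every round that starts with a missing index either increases $\Phi$ by at least one or finds a new index. There are at most $K\log K+1$ rounds of the first kind. Hence all $K$ indices are found after $R$ rounds.

\subsection{Step 3 selects the topics}

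Let column $k$ of $Z$ be a point of $Y$ within $\delta$ of $e_k$. Then $\sigma_K(Z)\ge1-\sqrt K\delta$, and so
\[
(1-\sqrt K\delta)^2\tr M\le\tr(Z^\T MZ)\le K(1+\eta).
\]
Put $\omega=\alpha^2/200$. By (\ref{small}) and (\ref{trace}), the eigenvalues $\lambda_k$ of $M$ satisfy
\[
\sum_k(\lambda_k-1)^2/\lambda_k=\tr M+\tr S-2K\le\omega^2/2.
\]
Thus $\|M-I\|\le\omega$. We also have $\eps,\delta\le\omega$.

We show by induction that the selected points lie within $\alpha/10$ of distinct unit vectors. Two points within $1/10$ of unit vectors have $M$-inner product above $1/2$ if these unit vectors agree, and below $1/2$ otherwise. As long as fewer than $K$ points have been selected, some column of $Z$ therefore remains in $Y$. The next selected point $u$ has $(1+\omega)\|u\|^2\ge(1-\omega)(1-\delta)^2$, so $\|u\|\ge1-2\omega$. Lemma \ref{lem_geo}(b), applied to a point of $\cK_s$ within $\eps$ of $u$, gives an index $k$ with
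\[
\|u-e_k\|\le\omega+12\omega/\alpha\le\alpha/10.
\]
This index is new, since otherwise $u$ would have been deleted.

Finally, $g=Mu$ satisfies $\|g-e_k\|\le\alpha/4$. Every $z\in\cB_s\cup\{e_l:l\ne k\}$ has $z_k\le1-\alpha$ and $\|z\|\le1$. Lemma \ref{lem_geo}(a) applies with $d=\alpha/2$ and $\|g\|\le5/4$. The output is within $\eps(1+5/\alpha)\le6\eps/\alpha$ of $e_k$.

The algorithm performs $3K+RJ$ maximizations, which is bounded by (\ref{count}), and it computes $R+1$ designs.\qed

\section{Proofs for Section \ref{sec_unknown}: Estimation from documents}

\subsection{Proof of Theorem \ref{thm_stat}}

Each row of $T$ has mean at least its mean square, which is at least $\lambda$. Therefore
\begin{equation}\label{mu}
\lambda\|A_{j\cdot}\|_1\le\mu_j\le\|A_{j\cdot}\|_1.
\end{equation}
Also $\lambda\le1/K$ and $\kappa\le1$, so $\Gamma\ge K/(\kappa\alpha)$. The sample size condition implies $n\ge p$. Each of the four concentration bounds below is applied conditionally on the words used before it. We choose its constant so that it fails with probability at most $1/(8n)$.

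\paragraph{The scores.} Chernoff's bound gives $\mu/2\le\wh\mu\le2\mu$. Put $\bar A=D^{-1/2}A$. Since $\1^\T\wh\mu=1$, Cauchy--Schwarz gives $\|\bar Ay\|\ge\|Ay\|_1\ge\kappa\|y\|$. The conditional mean $\Theta=\bar A(TT^\T/n)\bar A^\T$ of $\wh\Theta$ has rank $K$, and $\sigma_K(\Theta)\ge\lambda\kappa^2\ge\Gamma^{-2}$.

The summands $Z_i$ of $n\wh\Theta$ have norm at most $2/\mu_{\min}$. Both $\sum_i\EE Z_iZ_i^\T$ and $\sum_i\EE Z_i^\T Z_i$ have norm at most $4n/\mu_{\min}$. The matrix Bernstein inequality \citep{Tropp} gives
\[
\|\wh\Theta-\Theta\|\le C\sqrt{\log(n)/(n\mu_{\min})}\le\sigma_K(\Theta)/4.
\]
Hence $\|(I-WW^\T)\Theta\|\le2\|\wh\Theta-\Theta\|\le\sigma_K(\Theta)/2$. It follows that $\|W^\T v\|\ge\|v\|/2$ on the range of $\Theta$, which is the range of $\bar A$. For $F^0=D^{-1/2}W$ we obtain $\sigma_K(A^\T F^0)\ge\kappa/2$.

Since $\sum_j\wh\mu_j\|F^0_{j\cdot}\|^2=K$, (\ref{mu}) bounds the effect of truncation:
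\[
\|A^\T(F^0-F)\|\le\sum_j\frac{2\wh\mu_j}{\lambda}\,\frac{\|F^0_{j\cdot}\|^2}{8\Gamma^2}=\frac{K}{4\lambda\Gamma^2}\le\frac\kappa4.
\]
Thus
\begin{equation}\label{AF}
\sigma_K(A^\T F)\ge\kappa/4.
\end{equation}

\paragraph{The span.} Put $G=n^{-1}\sum_iT_iV_i^\T$. Its conditional mean $(TT^\T/n)A^\T F$ has smallest singular value at least $1/(4\Gamma)$. By Hoeffding's inequality for each entry, $G$ is within $CK\Gamma^2\sqrt{\log(n)/n}\le1/(8\Gamma)$ of this mean. So $\|G^{-1}\|\le8\Gamma$.

Given the scores, $B$ has mean $AG$. An entry in its row $j$ is an average of $n(N-4)$ independent terms bounded by $8\Gamma^2$, with average variance at most $64\Gamma^4\mu_j$. By Bernstein's inequality, every such entry is within $C\Gamma^2\sqrt{\mu_j\log(n)/(nN)}$ of its mean. Write $B=(A+E)G$. For a suitable $C_1$,
\[
\|E_{j\cdot}\|\le\tau_j\le r\|A_{j\cdot}\|_1\quad\text{for all }j,\qquad r=2C_1\Gamma^4\sqrt{\frac{\log n}{nN\mu_{\min}}}.
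\]
Moreover, $\1^\T B=n^{-1}\sum_iV_i^\T=\1^\T G$.

\paragraph{The polytope.} We now have $GQ=\{y:(A+E)y\ge-\tau,\ \1^\T y=1\}$, and this set contains each $e_k$. Let $y\in GQ$ and $\theta=r(1+\|y\|)$. Then $A(y+\theta\1)\ge0$, so
\[
z=(y+\theta\1)/(1+K\theta)\in P(A)\subseteq\cK_s.
\]
Since $y-z=K\theta(z-\1/K)$, we get $\|y-z\|\le Kr(2+\|y-z\|)$. Hence $\|y-z\|\le4Kr$. The sample size condition ensures that $4Kr\le c(\alpha/K)^5$.

By Theorem \ref{thm_main}, $\|G\wh u_k-e_k\|\le24Kr/\alpha$ for all $k$, except with probability $1/(2n)$. With $r'=26K^2r/\alpha$, this yields
\[
|(B\wh u_k)_j-A_{jk}|\le\|A_{j\cdot}\|\,\|G\wh u_k-e_k\|+2\tau_j\le(r'/K)\|A_{j\cdot}\|_1.
\]
The positive part of $B\wh u_k$ obeys the same bound. As $\sum_j\|A_{j\cdot}\|_1=K$, its entries have sum in $[1,1+r']$. After normalization,
\[
|\wh A_{jk}-A_{jk}|\le(r'/K)\|A_{j\cdot}\|_1+r'A_{jk}.
\]
Both errors in (\ref{rate}) are thus at most $2r'\le52\Gamma^2r$.\qed

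\subsection{Proof of Corollary \ref{cor_T}}
The right side of (\ref{rate}) is at most $N^{-1/2}$. Hence $\|F^\T(\wh A-A)y\|\le8\Gamma^2N^{-1/2}$ on $\Delta_K$. By Hoeffding's inequality, with probability at least $1-1/n$, we have $\|F^\T(X_i-AT_i)\|\le C\Gamma^2\sqrt{K\log(n)/N}$ for all $i$. Comparing the criterion at $\wh T_i$ and at $T_i$ gives the same bound, with a larger constant, for $\|F^\T A(\wh T_i-T_i)\|$. Conclude with (\ref{AF}), $\|\cdot\|_1\le\sqrt K\|\cdot\|$ and $K/\kappa\le\Gamma$.\qed

\section{Proof of Theorem \ref{thm_hard}: Hardness under sufficient scattering}

We reduce from the problem of finding the solution of a 3-CNF formula on $\nu$ variables that has exactly one solution. A randomized polynomial-time algorithm for this problem implies $\mathrm{NP}=\mathrm{RP}$ \citep{VV}. One with running time $2^{o(\nu)}$ refutes the randomized exponential time hypothesis \citep{CIKP}.

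\paragraph{Adding redundancy.} There are explicit binary codes that encode $\nu$ bits by circuits of size $O(\nu)$ and fan-in two, and in which $c\nu$ errors can be corrected in polynomial time \citep{Spiel}. Add one variable for each gate of the encoder, with clauses of width at most three that force its value. Add further variables, fixed by unit clauses, until the total is $2^b-1$ for the least possible $b\ge2$. Put $K=2^{b+1}=O(\nu)$. The new formula has a unique solution $\xi^*$, which we write with entries $\pm1$. The original solution can be recovered from any vector that differs from $\xi^*$ in at most $c\nu$ places.

\paragraph{Turning the solution into a simplex.} Let $L=\mathbb F_2^b\times\{0\}$ and $o=(0,\dots,0,1)$. Index the variables of the formula by $w\in L\setminus\{0\}$, and the coordinates of $x\in\RR^{K-1}$ by $a\in\mathbb F_2^{b+1}\setminus\{0\}$. Impose two groups of constraints on $x\in\{\pm1\}^{K-1}$:
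\begin{enumerate}
\item[(1)] $x_wx_{w'}=x_{w+w'}$ for distinct $w,w'\in L\setminus\{0\}$;
\item[(2)] the values $\xi_w=x_wx_ox_{w+o}$ satisfy every clause.
\end{enumerate}
The first group says that $x$ is a character on $L$. The second says that $x_{w+o}=\xi^*_wx_wx_o$. The sign $x_o$ is free. There are therefore exactly $K$ solutions $v_1,\dots,v_K$, given by
\[
(v_k)_a=\epsilon_a\chi_k(a).
\]
Here the $\chi_k$ are the characters of $\mathbb F_2^{b+1}$, $\epsilon_{w+o}=\xi_w^*$ for $w\in L\setminus\{0\}$, and $\epsilon_a=1$ otherwise. Whatever $\xi^*$ is, orthogonality of characters gives
\begin{equation}\label{orth}
v_k^\T v_l=K1_{\{k=l\}}-1,\qquad\sum_kv_k=0,\qquad\sum_kv_kv_k^\T=KI.
\end{equation}

\paragraph{The word-topic matrix.} Each of the $O(K^3)$ constraints involves a set $I'$ of between three and seven coordinates. For each sign pattern $\pi\in\{\pm1\}^{I'}$ that violates it, form the affine function
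\[
h(x)=\sum_{a\in I'}(1-\pi_ax_a)-2.
\]
At a vertex of the cube $[-1,1]^{K-1}$, its value is an even integer, which is negative exactly when the pattern occurs. On the cube $h\le12$, and $h(0)\ge1$. Call these functions $h_1,\dots,h_m$, and put $h_0=13m-\sum_{j\ge1}h_j$. Then $h_0\ge m$ on the cube.

The words are the $p=2(K-1)+m+1$ affine functions
\[
\frac{1\pm x_a}{4(K-1)}\quad(a\ne0),\qquad\frac{h_j(x)}{26m}\quad(0\le j\le m).
\]
Denote them by $\ell_1,\dots,\ell_p$, and call those of the first kind cube words. They sum to one identically and are nonnegative at each $v_k$. Thus $A_{jk}=\ell_j(v_k)$ is a word-topic matrix.

\paragraph{Verification of (a).} By (\ref{orth}), the map $y\mapsto x=\sum_ky_kv_k$ is a bijection from $\{\1^\T y=1\}$ to $\RR^{K-1}$, with $\|x\|^2=K\|y-\1/K\|^2$. It takes $P(A)$ to the polytope $\{x:\ell_j(x)\ge0\text{ for all }j\}$, which lies in the cube.

Let $x$ be a vertex of this polytope with all $|x_a|>3/4$, and let $v$ be its sign vector. For $j\ge1$ we have $|h_j(x)-h_j(v)|<7/4$, and $h_j(v)$ is even. Hence $h_j(v)\ge0$ for all $j$, so $v$ is one of the $v_k$. For the same reason, every $h_j$ that vanishes at $x$ vanishes at $v$. This is also true of the cube words. A vertex is determined by its active constraints, so $x=v$.

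Every other vertex thus has $\|x\|^2\le K-2+9/16\le K-7/5$. Hence $P(A)\subseteq\cK_{K-7/5}$, and Lemma \ref{lem_dual} gives (a).

\paragraph{The input is computable.} Define $T$ by (b). By (\ref{orth}), row $i$ of $A$ sums to $K\ell_i(0)>0$, and
\[
\Pi_{ji}=\frac{\sum_k\ell_j(v_k)\ell_i(v_k)}{K\ell_i(0)}=\ell_j(0)+\frac{(\nabla\ell_j)^\T\nabla\ell_i}{\ell_i(0)}.
\]
The right side does not involve $\xi^*$. It is computed from the formula in polynomial time.

\paragraph{Verification of (c).} For $y\in\RR^K$, put $t=\1^\T y$ and $x=\sum_ky_kv_k$. Then $Ky_k=t+v_k^\T x$, so $\|y\|_1\le|t|+\|x\|_1$. The cube words alone give $\|Ay\|_1\ge(|t|+\|x\|_1)/(4K)$. Hence $\kappa\ge1/(4K)$.

The columns of $T$ that come from cube words have entries $(1\pm(v_k)_a)/K$. By (\ref{orth}), their outer products sum to $2K^{-2}\{KI+(K-2)\1\1^\T\}$. Hence $\lambda\ge2/(Kp)$. Every $\ell_j(0)$ is at least $1/(26p)$, so (\ref{mu}) gives $\mu_{\min}\ge\lambda K/(26p)$. Since $p=O(K^3)$, (c) follows.

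\paragraph{Decoding.} In column $k$ of $A$, the word $(1+x_a)/(4(K-1))$ has probability $0$ or $1/(2(K-1))$, according to the sign $(v_k)_a$. Rounding a vector within $\ell_1$-distance $c_0$ of this column recovers $v_k$ with at most $4c_0K$ errors. Try both values of the coordinate $x_o$. Each other coordinate enters exactly one $\xi_w$. For the correct $x_o$ we therefore obtain $\xi^*$ with at most $4c_0K$ errors. This is at most $c\nu$ if $c_0$ is small. Decoding both candidates and testing them in the original formula yields its solution.\qed

\end{document}
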